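\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tri}{\mathrm t}
\newcommand{\eu}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{The complete-graph triangle bound for sparse graphs\\ of large list chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a graph with list chromatic number at least $r$ and at most $(4\eu/27-o(1))r^3\log^2r$ edges has at least $\binom r3$ triangles. Chen proved this for the ordinary chromatic number, with an unspecified small constant in place of $4\eu/27=0.402\ldots$. The statement is false for every constant above $2$, and any constant above $1/2$ would improve Shearer's bound on $R(3,k)$. We also determine the exact minimum number of triangles when $K_r$ is forbidden.

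There are three steps. We first color graphs with scattered triangles, spending a third of the colors on random neighborhoods and the rest on weighted random independent sets. We then show that a graph with few triangles which resists this coloring has a core of order at most $r^{1+o(1)}$ and list chromatic number at least $(1-o(1))r$. Finally, a spectral form of the Tur\'an argument of Fox, Tidor, and Zhang finds an almost complete subgraph in the core.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, logarithms are natural, and $\eu=2.718\ldots$. The order, number of edges, number of triangles, chromatic number, list chromatic number, and spectral radius of $G$ are denoted by $|G|$, $e(G)$, $\tri(G)$, $\chi(G)$, $\chi_\ell(G)$, and $\rho(G)$. The number of triangles containing a vertex $v$ is $\tri_G(v)$. For real $k$, a graph is $k$-choosable if it can be colored from all lists of size at least $k$. A statement with asymptotic notation concerns a sequence of graphs indexed by integers $r\to\infty$.

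Fox, Tidor, and Zhang \cite[Conjecture~6.1]{FTZ} conjectured that, for some $c>0$, the conditions $\chi(G)\ge r$ and $e(G)\le cr^3\log^2r$ force $\tri(G)\ge\binom r3$. Chen \cite{Chen} proved this with a small unspecified $c$. Explicit constants were known for the much weaker conclusion that $G$ has one triangle. For that conclusion, the bounds of Davies and Illingworth \cite{DI} give $c=1/27-o(1)$, and they give $c=1/1728-o(1)$ if only $\chi_\ell(G)\ge r$ is assumed. Martinsson and Steiner \cite{MS} obtain $c=1/2-o(1)$ under the stronger assumption that the fractional chromatic number is at least $r$.

We prove the full triangle bound under the weakest of these three coloring assumptions.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large $r$, every graph $G$ with
\begin{equation}\label{eq:hyp}
 \chi_\ell(G)\ge r,
 \qquad
 e(G)\le\left(\frac{4\eu}{27}-\eps\right)r^3\log^2r
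\end{equation}
has $\tri(G)\ge\binom r3$. If in addition $G$ does not contain $K_r$, then
\[
 \tri(G)\ge\binom r3+r^2-5r+5.
\]
\end{theorem}

The two bounds are attained by $K_r$ and by the join of $K_{r-3}$ with $C_5$. Since $\chi_\ell\ge\chi$, Theorem~\ref{thm:main} contains Chen's theorem, which is vacuous for bounded $r$ when $c$ is small. It also shows that, as $m\to\infty$, every graph with $m$ edges and $t$ triangles satisfies
\[
 \chi_\ell(G)\le\max\left\{
 (C+o(1))\frac{m^{1/3}}{\log^{2/3}m},\ \max\Bigl\{k:\binom k3\le t\Bigr\}\right\},
 \qquad C=\Bigl(\frac{243}{4\eu}\Bigr)^{1/3}<2.82.
\]
For triangle-free graphs, the corresponding constants in \cite{DI} are $3^{5/3}\approx6.24$ for $\chi$ and $12\cdot3^{2/3}\approx24.96$ for $\chi_\ell$.

We do not determine the best constant in \eqref{eq:hyp}, but $4\eu/27$ is within a factor of $5$ of it. Indeed, a triangle-free graph on $rk$ vertices with no independent set of size $k$ has chromatic number at least $r$ and at most $rk^2/2$ edges. Hefty, Horn, King, and Pfender \cite{HHKP} proved that $R(3,k)\ge(1/2-o(1))k^2/\log k$, so such graphs exist with $k=(2+o(1))r\log r$. Hence no constant above $2$ is admissible. By the same calculation, any admissible constant above $1/2$ would improve Shearer's bound $R(3,k)\le(1+o(1))k^2/\log k$ \cite{Shearer} by a constant factor.

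Theorem~\ref{thm:main} follows from a description of the nearly extremal graphs.

\begin{theorem}[Structure]\label{thm:structure}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all sufficiently large $r$. If $G$ satisfies \eqref{eq:hyp} and $\tri(G)\le(1+\delta)\binom r3$, then $G$ has a subgraph $J$ with
\[
 \chi(J)\ge r,\qquad |J|\le(1+\eps)r.
\]
\end{theorem}

Three statements lead to Theorem~\ref{thm:structure}. The constant $4\eu/27$ comes from the first.

\begin{theorem}[Scattered triangles]\label{thm:scattered}
Fix $0<a\le1$. If
\[
 e(G)\le\frac{4\eu}{27}a^3r^3\log^2r,
 \qquad \tri(G)\le r^3,
 \qquad \max_v\tri_G(v)=o(r^2),
\]
then $\chi_\ell(G)\le(a+o(1))r$.
\end{theorem}

The second is a counterpart of the core theorems in \cite{Chen,FTZ}. Those arguments color the core and its complement from disjoint palettes, so the complement must need very few colors. We let the two parts share almost all colors, and the constant is preserved.

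\begin{theorem}[Small core]\label{thm:core}
Fix $0<a<1$. If
\[
 \chi_\ell(G)\ge r,
 \qquad e(G)\le\frac{4\eu}{27}a^3r^3\log^2r,
 \qquad \tri(G)\le r^3,
\]
then $G$ has an induced subgraph $H$ with $|H|\le r^{1+o(1)}$ and $\chi_\ell(H)\ge(1-o(1))r$.
\end{theorem}

The third takes the place of Chen's stability theorem for critical graphs. It applies to list colorings, and its proof does not use the excess method of \cite{FTZ}.

\begin{theorem}[List stability]\label{thm:stability}
If
\[
 |H|\le r^{1+o(1)},
 \qquad \chi_\ell(H)\ge(1-o(1))r,
 \qquad \tri(H)\le(1+o(1))\binom r3,
\]
then $H$ has a set of $(1+o(1))r$ vertices containing only $o(r^2)$ nonadjacent pairs.
\end{theorem}

Section~\ref{sec:tools} states the results we quote and sets up the coloring rounds used throughout. Theorems~\ref{thm:scattered}, \ref{thm:core}, and~\ref{thm:stability} are proved in Sections~\ref{sec:scattered}, \ref{sec:core}, and~\ref{sec:stability}. Section~\ref{sec:assembly} derives Theorems~\ref{thm:structure} and~\ref{thm:main}.

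\section{Tools from list coloring}\label{sec:tools}

We quote four coloring theorems. Put $\Log x=\max\{1,\log x\}$ and $\psi(z)=\Log\Log z/\Log^{2/3}z$. The function $\psi$ is bounded and tends to zero at infinity.

\begin{theorem}[Harris {\cite[Theorem~2.3]{Harris}}]\label{thm:Harris}
There is an absolute constant $K_H$ such that every graph with $n\ge1$ vertices, $t$ triangles, and at most $y$ triangles at each vertex has chromatic number at most
\[
 K_H\left(\sqrt{\frac n{\Log n}}+t^{1/3}\psi(t^2/y^3)\right).
\]
The second term is read as zero when $t=0$.
\end{theorem}

\begin{theorem}[Vu \cite{Vu}]\label{thm:Vu}
There is an absolute constant $K_V$ with the following property. If $G$ has maximum degree $\Delta$ and each neighborhood spans at most $\Delta^2/f$ edges, where $1<f<\Delta^2$, then $\chi_\ell(G)\le K_V\Delta/\log f$.
\end{theorem}

\begin{theorem}[Noel--Reed--Wu \cite{NRW}]\label{thm:NRW}
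If $|G|\le2\chi(G)+1$, then $\chi_\ell(G)=\chi(G)$.
\end{theorem}

A graph is $k$-critical if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable.

\begin{theorem}[Gallai \cite{Gallai}]\label{thm:Gallai}
A $k$-critical graph with connected complement has at least $2k-1$ vertices.
\end{theorem}

Different stages of a coloring will use disjoint palettes. They are obtained by the usual random partition, as in \cite{CJKP,DI,Chen}.

\begin{lemma}[Palette splitting]\label{lem:split}
Let $r$ be large, let $|G|\le r^4$, and let $k_1,\dots,k_M\ge0$ satisfy $\Sigma:=\sum_i(k_i+r^{2/3})\le2r$. If $|L(v)|\ge\Sigma$ for all $v\in V(G)$, then the colors can be partitioned into palettes $P_1,\dots,P_M$ with $|L(v)\cap P_i|\ge k_i$ for all $v$ and $i$.
\end{lemma}

\begin{proof}
Shrink the lists to size $\lceil\Sigma\rceil\le2r$. Independently put each color in $P_i$ with probability $(k_i+r^{2/3})/\Sigma$. By Hoeffding's inequality, each of the at most $r^5$ requirements fails with probability at most $\exp(-r^{1/3})$.
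\end{proof}

Let $I$ be a random independent set of a graph $F$, and suppose that each vertex has $k$ designated colors in its list. In a \emph{$k$-round driven by $I$}, we draw an independent copy $I_c$ of $I$ for every color $c$. A vertex lying in $I_c$ for one of its designated colors $c$ receives such a color. The other vertices \emph{survive}. The resulting partial coloring is proper. Rounds of this kind have been used to round fractional colorings in \cite{LiuLuo,GuXu,ThreeCol}. For a function $x$ on the vertices, we write $x(U)=\sum_{u\in U}x(u)$.

\begin{lemma}[One round]\label{lem:round}
Let $p(u)=\Prob(u\in I)$, and let $S$ be the set of survivors of a $k$-round driven by $I$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Prob(u\in S)=(1-p(u))^k$ for every vertex $u$.
\item $\Prob(C\subseteq S)\le\exp(-kp(C))$ for every clique $C$.
\item If $0\le x\le X$ on a vertex set $U$, then $\Var x(U\cap S)\le kX^2\,\E|I\cap U|^2$.
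\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), let $C_c$ consist of the vertices of $C$ for which $c$ is designated. The events $u\in I_c$ with $u\in C$ are disjoint, so $\Prob(C\subseteq S)=\prod_c(1-p(C_c))\le\exp(-kp(C))$.

For (iii), take $u,u'\in U$, possibly equal, and suppose they share $j$ designated colors. Put $\alpha=\Prob(u,u'\notin I)$ and $\beta=(1-p(u))(1-p(u'))$. Then $\alpha-\beta\le\Prob(u,u'\in I)$. The covariance of the two survival indicators is therefore
\[
 (\alpha^j-\beta^j)\beta^{k-j}\le k\,\Prob(u,u'\in I).
\]
Multiply by $x(u)x(u')$ and sum.
\end{proof}

Repeated rounds turn Harris's estimate into a statement about lists.

\begin{lemma}[Small graphs]\label{lem:small}
For every $0<\eps<1$ there is $\delta>0$ such that the following holds for large $r$. Every graph with at most $\delta r^2\log r$ vertices, at most $r^3$ triangles, and at most $\delta r^2$ triangles at each vertex is $\eps r$-choosable.
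\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:Harris}, with $y=\delta r^2$, to a subgraph with $n$ vertices and $t$ triangles. We have $\sqrt{n/\Log n}\le\sqrt r+\sqrt{n/\log r}$. Also, either $t\le\delta r^3$ or $t^2/y^3\ge1/\delta$. Thus, for large $r$, every subgraph has chromatic number at most $\eta r$, where $\eta=\eta(\delta)\to0$ as $\delta\to0$. Moreover, a subgraph with $n\le2^{-j}r^2\log r$ and $t\le2^{-j}r^3$ has chromatic number at most
\[
 k_j=\left\lceil\min\bigl\{\eta r,\ K(2^{-j/3}r+\sqrt r)\bigr\}\right\rceil,
\]
where $K$ is absolute.

On such a subgraph, run a $2k_j$-round driven by a uniformly random class of a $k_j$-coloring. Each vertex, and hence each triangle, survives with probability at most $\eu^{-2}<1/4$. By Markov's inequality, in some outcome at most half of the vertices and at most half of the triangles survive. Doing this for $0\le j\le3\log_2r$, with disjoint palettes, colors the whole graph. Since $\sum_j2k_j=O(\sqrt\eta\,r)+o(r)$, Lemma~\ref{lem:split} provides the palettes when $\delta$ is small.
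\end{proof}

\begin{lemma}\label{lem:delete}
If $\tri(F)=o(r^3)$, then $F$ has an induced subgraph $F'$ with $\max_v\tri_{F'}(v)=o(r^2)$ and $\chi_\ell(F)\le\chi_\ell(F')+o(r)$.
\end{lemma}

\begin{proof}
Choose positive $\eta=o(1)$ with $\tri(F)\le\eta^2r^3$. Delete the at most $3\eta r$ vertices lying in more than $\eta r^2$ triangles. Each deletion lowers $\chi_\ell$ by at most one.
\end{proof}

\section{Coloring graphs with scattered triangles}\label{sec:scattered}

For a graph $H$, let $H_0$ be the spanning subgraph formed by the edges lying in no triangle of $H$. Write $N(v)$ and $N_0(v)$ for the neighborhoods of $v$ in $H$ and $H_0$, and put $N_\triangle(v)=N(v)\setminus N_0(v)$. By definition,
\begin{equation}\label{eq:free}
 \text{no vertex of $N_0(v)$ has a neighbor in $N(v)$.}
\end{equation}
In particular, $N_0(v)$ is independent in $H$. We need two kinds of random independent sets.

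\subsection{A weighted random independent set}

The next lemma is a linearized form of the weighted Shearer bound of Martinsson and Steiner \cite{MS}, with an error term that allows triangles. The update rule and the change of measure in its proof are due to Martinsson \cite{Martinsson}.

\begin{lemma}\label{lem:process}
Let $w\colon V(H)\to[0,\infty)$ and let $\tau$ be a positive integer. There is a random independent set $I$ of $H$, contained in the support of $w$, such that for every vertex $v$, every $\Lambda>0$, and every $0<\theta\le1$,
\[
 \Prob(v\in I)\ge w(v)\left(
 2\theta-\frac{\theta^2}{\Lambda}w(N_0(v))-\frac4\tau
 -\tau\eu^{3\tau}w(N_\triangle(v))-2\tau^2\eu^{\Lambda+1}w(v)\right).
\]
\end{lemma}

\begin{proof}
Put $n=|H|$ and $w_0=w$. We perform $\tau n$ steps, and $w_i$ denotes the weights after $i$ steps. In step $i+1$, choose a vertex $u$ uniformly at random. With probability $1-\eu^{-w_i(u)}$ it \emph{fires}, and the weights of its neighbors become zero. Otherwise the weights of its neighbors are multiplied by $\eu^{w_i(u)}$. No other weight changes. Given $u$, every weight is preserved in expectation. Let $I$ be the set of vertices that ever fire. A zero weight stays zero, so $I$ is independent and lies in the support of $w$.

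Fix $v$ with $w(v)>0$. Let $\Prob^*$ be the law of the modified process in which a chosen neighbor of $v$ always takes the second option. If no neighbor of $v$ fires in a history of length $i$, then its probability under $\Prob^*$ is $w_i(v)/w(v)$ times its original probability. All other histories have $w_i(v)=0$. Splitting according to the first firing of $v$ gives
\begin{equation}\label{eq:tilt}
 \Prob(v\in I)=w(v)\,\E^*\Gamma,
 \qquad
 \Gamma=\frac1n\sum_{i=0}^{\tau n-1}\mathbf 1_{\mathcal A_i}\frac{1-\eu^{-w_i(v)}}{w_i(v)},
\end{equation}
where $\mathcal A_i$ is the event that $v$ does not fire in the first $i$ steps.

From now on we work under $\Prob^*$. Let $X_i$ be the sum, over those of the first $i$ steps that choose a vertex of $N_0(v)$, of the weight of the chosen vertex at that time. Define $Y_i$ in the same way for $N_\triangle(v)$. Then $w_i(v)=w(v)\eu^{X_i+Y_i}$. Put
\[
 W_i=w_i(N_0(v)),\qquad
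 a_i=\max\{0,1-X_i/\Lambda\},\qquad
 \Psi_i=\frac in+2\theta a_i-\frac{\theta^2a_iW_i}{\Lambda}.
\]

We claim that $\Psi_i$ is a submartingale. If the chosen vertex $u$ is outside $N(v)$, then $a_i$ is unchanged and $W_i$ is preserved in expectation. If $u\in N(v)$, then $W_i$ is unchanged by \eqref{eq:free}. In that case $a_i$ changes only if $u\in N_0(v)$, when it drops by $\min\{w_i(u)/\Lambda,a_i\}$. Let $g$ be the sum of these drops over $u\in N_0(v)$, so that $0\le g\le W_i/\Lambda$. The conditional expectation of $n(\Psi_{i+1}-\Psi_i)$ is
\[
 1-2\theta g+\frac{\theta^2gW_i}{\Lambda}\ge(1-\theta g)^2\ge0,
\]
as claimed.

Let $T$ be the first $i$ such that $a_i=0$ or $i=\tau n$. In both cases $\Psi_T\le(1+2/\tau)T/n$. Since $\Psi_0\le2$, optional stopping gives
\begin{equation}\label{eq:time}
 \frac{\E^*T}{n}\ge\frac{\Psi_0}{1+2/\tau}
 \ge2\theta-\frac{\theta^2W_0}{\Lambda}-\frac4\tau.
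\end{equation}

Next put $B_i=w_i(N_\triangle(v))$, and let $\mathcal B$ be the event that $B_i+Y_i>1$ for some $i\le\tau n$. Suppose that $B_i+Y_i\le1$. Choosing $u\in N_\triangle(v)$ increases this sum by at most
\[
 (\eu^{w_i(u)}-1)B_i+w_i(u)\le3w_i(u).
\]
Choosing $u\in N_0(v)$ does not change it, by \eqref{eq:free}, and any other choice preserves it in expectation. Stop the sum when it first exceeds $1$. Its expectation then grows by a factor of at most $1+3/n$ per step, so $\Prob^*(\mathcal B)\le\eu^{3\tau}B_0$ by Markov's inequality.

Put $\xi=\eu^{\Lambda+1}w(v)$, and let $\mathcal F$ be the event that $v$ fires at a step where its weight is at most $\xi$. A union bound gives $\Prob^*(\mathcal F)\le\tau\xi$. Outside $\mathcal B$, we have $w_i(v)\le\xi$ for all $i<T$. Thus, outside $\mathcal B\cup\mathcal F$, each summand in \eqref{eq:tilt} with $i<T$ is at least $1-\xi$. As $\Gamma\ge0$ and $T/n\le\tau$, it follows that
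\[
 \E^*\Gamma\ge\frac{\E^*T}{n}-\tau\xi-\tau\bigl(\eu^{3\tau}B_0+\tau\xi\bigr).
\]
Together with \eqref{eq:tilt} and \eqref{eq:time}, this proves the lemma.
\end{proof}

\subsection{Random neighborhoods and the spectral radius}

Neighborhoods serve as color classes in \cite{CJKP,DI,MS}. We choose their distribution so that the part of the graph they leave uncovered has, in an averaged sense, small spectral radius.

\begin{lemma}\label{lem:minimax}
Let $F$ be a nonempty graph with at most $m$ edges and adjacency matrix $\mathsf A$, and let $s>0$. There is a probability distribution $\pi$ on $V(F)$ such that the diagonal matrix $\mathsf Q$ with entries $q(u)=\exp(-s\pi(N_F(u)))$ satisfies
\[
 \|\mathsf Q^{1/2}\mathsf A\mathsf Q^{1/2}\|\le\sqrt{\frac m{\eu s}}.
\]
\end{lemma}

\begin{proof}
We may assume that $F$ has an edge. Let $\mu$ range over the symmetric probability distributions on ordered pairs of adjacent vertices. Let $\nu$ be the marginal of $\mu$, and put $h(\mu)=\Ent(\mu)-\Ent(\nu)$, where $\Ent$ is entropy. Being a conditional entropy, $h$ is continuous and concave. Define
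\[
 f(\pi,\mu)=h(\mu)-s\sum_u\nu(u)\pi(N_F(u)).
\]
Jensen's inequality and $\Ent(\mu)\le\log(2m)$ give
\[
 \sum_u\nu(u)\nu(N_F(u))
 \ge\E_\mu\frac{\nu(u)\nu(v)}{\mu(u,v)}
 \ge\eu^{\Ent(\mu)-2\Ent(\nu)}
 \ge\frac{\eu^{2h(\mu)}}{2m}.
\]
Consequently
\[
 f(\nu,\mu)\le\max_{z\in\mathbb R}\left(z-\frac{s\eu^{2z}}{2m}\right)=\frac12\log\frac m{\eu s}.
\]
The function $f$ is affine in $\pi$ and concave in $\mu$. By the minimax theorem, a single $\pi$ satisfies $f(\pi,\mu)\le\frac12\log(m/(\eu s))$ for all $\mu$.

For this $\pi$, put $\mathsf M=\mathsf Q^{1/2}\mathsf A\mathsf Q^{1/2}$, and let $y\ge0$ be a unit eigenvector for the eigenvalue $\lambda=\|\mathsf M\|$. Take $\mu(u,v)=\mathsf M_{uv}y_uy_v/\lambda$, so that $\nu(u)=y_u^2$. By the symmetry of $\mu$,
\[
 h(\mu)=\E_\mu\log\frac{\lambda y_u}{\sqrt{q(u)q(v)}\,y_v}
 =\log\lambda+s\sum_u\nu(u)\pi(N_F(u)).
\]
Hence $\log\lambda=f(\pi,\mu)$, and the bound follows.
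\end{proof}

\subsection{The coloring procedure}

The plan is to spend $s$ colors on random neighborhoods and about $\sqrt{m/(\eu s)}/\log r$ colors on the rest. Minimizing the total produces the constant $4\eu/27$. One difficulty is that degrees need not be concentrated after neighborhoods are removed, because of edges lying in many $4$-cycles. Step~3 below isolates these edges, and Step~5 shows that they cost nothing.

\begin{proof}[Proof of Theorem~\ref{thm:scattered}]
Fix $0<\eps<1/10$, let $\delta$ be given by Lemma~\ref{lem:small}, and put
\[
 D=r\log r,\qquad
 m=\frac{4\eu}{27}a^3rD^2,\qquad
 s=\left\lceil\frac{ar}3\right\rceil,\qquad
 \lambda_0=(1+\eps)\frac{2aD}3.
\]
Note that $2m\le rD^2$ and $\sqrt{m/(\eu s)}\le2aD/3$. Implicit constants may depend on $a$ and $\eps$.

Ignoring isolated vertices, we have $|G|\le r^4$. We use a bounded number of palettes, whose sizes depend only on $r,a,\eps$ and are totaled in Step~7. They are reserved at the outset by Lemma~\ref{lem:split}. Some vertices are \emph{postponed} along the way and are colored together at the end.

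\medskip\noindent\emph{Step 1: degrees.}
Let $K\ge\max\{4/\delta,2K_V/\eps\}$ be a constant. Postpone the $o(rD)$ vertices lying in more than $r/\sqrt{\log r}$ triangles. Postpone also the at most $\delta rD/4$ vertices of degree greater than $KD$.

The remaining vertices of degree less than $D/K$ in $G$ induce an $\eps r$-choosable graph. To see this, add a disjoint star with $\lceil D/K\rceil$ edges and apply Theorem~\ref{thm:Vu} with $f=r$. Color these vertices from their own palette. The vertices still left, if any, induce a graph $H$ with
\begin{equation}\label{eq:clean}
 |H|\le KrD,\qquad \Delta(H)\le KD,\qquad
 |N_\triangle(v)|\le\frac{2r}{\sqrt{\log r}}\quad(v\in V(H)).
\end{equation}

\medskip\noindent\emph{Step 2: weights.}
Apply Lemma~\ref{lem:minimax} to $H_0$, obtaining $\pi$, $q$, $\mathsf A$, and $\mathsf Q$. For $i\ge1$,
\[
 \|(\mathsf A\mathsf Q)^i\|
 \le\|\mathsf A\|\,\|\mathsf Q^{1/2}\mathsf A\mathsf Q^{1/2}\|^{i-1}
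 \le KD\left(\frac{\lambda_0}{1+\eps}\right)^{i-1}.
\]
Thus $x=\sum_{i\ge0}\lambda_0^{-i}(\mathsf A\mathsf Q)^i\mathbf 1$ converges, all its entries are at least $1$, and $\|x\|_2^2=O(rD)$. By construction,
\begin{equation}\label{eq:weights}
 \sum_{u\in N_0(v)}q(u)x(u)=\lambda_0x(v)-\lambda_0
 \qquad(v\in V(H)).
\end{equation}
For a large enough constant $X$, at most $\delta rD/4$ vertices have $x(v)>X$. Postpone them.

\medskip\noindent\emph{Step 3: separated edges.}
Put $\kappa=\log^{1/4}r$. Select each ordered pair $(z,z')$ with $zz'\in E(H_0)$ independently, with probability $\kappa s\pi(z)/D\le1$. The \emph{sides} of a selected pair are $N_0(z)$ and $N_0(z')$. They are disjoint independent sets of $H$. Call an edge of $H_0$ \emph{separated} if it joins the two sides of some selected pair. Let $N_1(v)$ be the set of $u\in N_0(v)$ for which $uv$ is not separated.

For $u\in N_0(v)$, put
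\[
 b(u,v)=s\sum_{z'\in N_0(v)}\pi\bigl(N_0(u)\cap N_0(z')\bigr).
\]
Selecting any pair $(z,z')$ with $z\in N_0(u)$ and $z'\in N_0(v)$ separates $uv$. Hence $u\in N_1(v)$ with probability at most $\exp(-\kappa b(u,v)/D)$. We have $b\eu^{-\kappa b/D}\le D/\kappa$ for all $b\ge0$, and the expected number of selected pairs is at most $\kappa sK$. By Markov's inequality, we can therefore fix a selection of $O(\kappa r)$ pairs such that
\begin{equation}\label{eq:cycles}
 \sum_v\sum_{u\in N_1(v)}b(u,v)=O(mD/\kappa)=o(rD^3).
\end{equation}

Let $j(u)$ count the selected pairs having $u$ in one of their sides. Then $\sum_uj(u)=O(\kappa rD)$. Postpone the $o(rD)$ vertices with $j(u)>\kappa^2$. Let $W$ be the set of vertices of $H$ not yet postponed. Call $S\subseteq W$ \emph{$\lambda$-light} if
\[
 x(N_1(v)\cap S)\le\lambda x(v)\qquad(v\in S).
\]

\medskip\noindent\emph{Step 4: the neighborhood round.}
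On $H[W]$, run an $s$-round driven by $N_0(z)\cap W$, where $z$ has law $\pi$. Let $S$ be the set of survivors. A vertex $u$ survives with probability at most $q(u)$. By \eqref{eq:weights} and Lemma~\ref{lem:round}(iii),
\begin{align*}
 \E\,x(N_1(v)\cap S)&\le\lambda_0x(v)-\lambda_0,\\
 \Var x(N_1(v)\cap S)
 &\le X^2s\sum_{u,u'\in N_1(v)}\pi\bigl(N_0(u)\cap N_0(u')\bigr)
 \le X^2\sum_{u\in N_1(v)}b(u,v).
\end{align*}
By Chebyshev's inequality and \eqref{eq:cycles}, the expected number of vertices $v$ with $x(N_1(v)\cap S)>\lambda_0x(v)$ is $o(rD)$. Fix an outcome with $o(rD)$ such vertices, and postpone those of them that survive. The other survivors form a $\lambda_0$-light set.

\medskip\noindent\emph{Step 5: independent sets in a light set.}
Let $S$ be $\lambda$-light, where $\lambda=\Theta(D)$. We claim that $H[S]$ has a random independent set $I$ such that, for every $v\in S$,
\begin{equation}\label{eq:spread}
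 \Prob(v\in I)=p:=\frac{(1-\eps)\log r}{\lambda},
 \qquad
 |I\cap N(v)|=o(D)\ \text{ in every outcome}.
\end{equation}

Put $\sigma=4^{-\kappa^2}$, so that $\sigma=o(1)$ and $\sigma=r^{-o(1)}$. For each selected pair, choose one side by an independent fair coin. Let $R_1$ consist of the vertices of $S$ lying in no chosen side. Independently, let $R_2$ contain each $u\in S$ with probability $2^{j(u)}\sigma\le\sqrt\sigma$, all choices being independent. Put $R=R_1\cap R_2$. Then $\Prob(u\in R)=\sigma$ for all $u\in S$.

Let $u,v\in S$ be adjacent in $H$. If both lie in the sides of one selected pair, then they lie in opposite sides and cannot both belong to $R$. Otherwise the events $u\in R$ and $v\in R$ are independent. Therefore
\begin{equation}\label{eq:negative}
 \Prob(u\in R\mid v\in R)\le\sigma,
 \quad\text{and this probability is zero if $uv$ is separated.}
\end{equation}

Given $R$, let $I$ be supplied by Lemma~\ref{lem:process} for the graph $H$ and
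\[
 w(u)=\frac{x(u)\log r}{\sigma\lambda}\mathbf 1_{u\in R},
 \qquad
 \tau=\left\lfloor\frac{\log\log r}{10}\right\rfloor.
\]
All weights are at most $w_*=X\log r/(\sigma\lambda)=r^{-1+o(1)}$. Define $\Lambda$ by $\eu^{\Lambda+1}w_*=1/\log r$, so that $\Lambda=(1-o(1))\log r$. Lightness, \eqref{eq:negative}, and \eqref{eq:clean} give
\[
 \E[w(N_0(v))\mid v\in R]\le x(v)\log r,
 \qquad
 \E[w(N_\triangle(v))\mid v\in R]=O(\log^{-1/2}r).
\]
Use Lemma~\ref{lem:process} with $\theta=1/x(v)$, and average over $R$ conditionally on $v\in R$. Since $\eu^{3\tau}\le\log^{3/10}r$, the last three terms in its bound contribute $o(1)$. As $1\le x(v)\le X$, we obtain
\[
 \Prob(v\in I)\ge\frac{x(v)\log r}{\lambda}
 \left(\frac2{x(v)}-\frac{\log r}{\Lambda x(v)}-o(1)\right)
 =(1-o(1))\frac{\log r}{\lambda},
\]
uniformly in $v\in S$.

By Chernoff's inequality, with probability $1-o(1/r)$ we have $|R_2\cap N(v)|\le2\sqrt\sigma KD$ for all $v$. Replace $I$ by the empty set when this fails. Each vertex of $S$ still lies in $I$ with probability at least $p$, and removing vertices from $I$ at random makes each probability exactly $p$. This proves \eqref{eq:spread}.

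\medskip\noindent\emph{Step 6: the remaining rounds.}
For $S$ and $I$ as in Step~5, run a $k$-round driven by $I$, where $k=\lceil\eps\lambda/\log r\rceil$. Let $S'$ be the set of survivors, and put $\phi=1-\eps+2\eps^2$. Each vertex survives with probability at most $\eu^{-\eps(1-\eps)}\le\phi-\eps^2/2$. By Markov's inequality, $|S'|\le\phi|S|$ with probability at least $\eps^2/2$.

As in \cite{ThreeCol}, the bound on $|I\cap N(v)|$ gives concentration. For $v\in S$, Lemma~\ref{lem:round} and \eqref{eq:spread} yield
\begin{align*}
 \E\,x(N_1(v)\cap S')&\le(\phi-\eps^2/2)\lambda x(v),\\
 \Var x(N_1(v)\cap S')&\le kX^2\cdot o(D)\cdot pKD=o(D^2).
\end{align*}
So each $v\in S$ has $x(N_1(v)\cap S')>\phi\lambda x(v)$ with probability $o(1)$. With probability $1-o(1)$, only $o(rD)$ vertices do. Fix an outcome in which this holds and $|S'|\le\phi|S|$, and postpone the offending survivors. We are left with a $\phi\lambda$-light set of size at most $\phi|S|$.

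Choose a constant $M$ with $\phi^MK\le\delta/4$. Starting from the set produced in Step~4, perform $M$ such rounds, with $\lambda=\phi^i\lambda_0$ for $0\le i<M$. At most $\delta rD/4$ vertices remain, and we postpone them.

\medskip\noindent\emph{Step 7: the total.}
At most $(3\delta/4+o(1))rD\le\delta r^2\log r$ vertices have been postponed. By Lemma~\ref{lem:small}, they induce an $\eps r$-choosable graph. The palettes we need therefore have total size at most
\[
 2\eps r+s+\sum_{i<M}\left\lceil\frac{\eps\phi^i\lambda_0}{\log r}\right\rceil
 \le\left(2\eps+\frac a3+\frac{1+\eps}{1-2\eps}\cdot\frac{2a}3+o(1)\right)r
\]
in each list. Lemma~\ref{lem:split} now gives $\chi_\ell(G)\le(a+5\eps+o(1))r$. Since $\eps$ can be arbitrarily small, the theorem follows.
\end{proof}

\section{The small list-chromatic core}\label{sec:core}

As in \cite{Chen,FTZ}, we sort the vertices by their triangle counts and remove large independent sets from the top part. We also remove an intermediate layer, after which every vertex outside the core has few neighbors in it.

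\begin{proof}[Proof of Theorem~\ref{thm:core}]
Ignoring isolated vertices, we have $|G|\le r^4$. Put $g=\log^2r$ and $M=\lceil\log\log r\rceil$, and define
\[
 B_i=\{v:\tri_G(v)>r^2/g^i\}\qquad(1\le i\le2M+1).
\]
In this range $g^i=r^{o(1)}$ and $|B_i|\le3rg^i\le r^{1+o(1)}$. The $M$ sets $B_{i+2}\setminus B_i$ with $i$ odd are disjoint. Fix $i$ such that $Z=B_{i+2}\setminus B_i$ spans at most $r^3/M$ triangles. By Lemmas~\ref{lem:delete} and~\ref{lem:small}, $\chi_\ell(G[Z])=o(r)$.

Let $Y$ be the union of a maximal family of disjoint independent subsets of $B_i$, each of size at least $g^{i+1}$. Then $\chi(G[Y])\le3r/g$. Run a round on $G[Y]$ with $\lceil15r/\log r\rceil$ colors per vertex, driven by a uniformly random color class. The expected number of survivors is at most $|Y|r^{-5}<1$. Thus $\chi_\ell(G[Y])=o(r)$ as well.

Put $B=B_i\setminus Y$ and $A=V(G)\setminus B_{i+2}$. The sets $A\cup B$, $Y$, and $Z$ partition $V(G)$. Since $\chi_\ell(G)\ge r$, Lemma~\ref{lem:split} gives
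\begin{equation}\label{eq:AB}
 \chi_\ell(G[A\cup B])\ge(1-o(1))r.
\end{equation}

The independence number of $G[B]$ is less than $g^{i+1}$. If $v\in A$ has $d$ neighbors in $B$, then Tur\'an's theorem gives
\[
 \frac{d^2}{2g^{i+1}}-\frac d2\le\tri_G(v)\le\frac{r^2}{g^{i+2}}.
\]
Hence $d\le g^{i+1}+r\sqrt{2/g}=o(r)$. Coloring $B$ first and then $A$, we get
\[
 \chi_\ell(G[A\cup B])\le\max\bigl\{\chi_\ell(G[B]),\ \chi_\ell(G[A])+o(r)\bigr\}.
\]
By Theorem~\ref{thm:scattered}, $\chi_\ell(G[A])\le(a+o(1))r$. Since $a<1$, comparison with \eqref{eq:AB} shows that $H=G[B]$ has the required properties.
\end{proof}

\section{Triangle stability for list colorings}\label{sec:stability}

We first find a subgraph whose list chromatic number is almost equal to its spectral radius. We then show that such a subgraph has an almost complete neighborhood.

\subsection{A spectral Tur\'an argument}

Fox, Tidor, and Zhang \cite[Section~2]{FTZ} count the triangles meeting a maximum independent set of a critical graph. The vertices of one independent set need not share a color from their lists. We use instead a random independent set that contains each vertex with small probability.

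\begin{lemma}\label{lem:turan}
Let $J$ be a nonempty graph and let $h\ge1$. There is a random independent set $I$ of $J$ such that the probabilities $p(u)=\Prob(u\in I)$ satisfy
\[
 \max_up(u)\le\frac1h,
 \qquad
 \sum_up(u)\bigl(2\tri_J(u)+h\,d_J(u)\bigr)\ge\rho(J)^2.
\]
\end{lemma}

\begin{proof}
For an edge $uv$, put $c(uv)=|N(u)\cap N(v)|+h$. Then
\[
 \sum_{v\in N(u)}c(uv)=2\tri_J(u)+h\,d_J(u).
\]
Let $y\ge0$ be a unit eigenvector for $\rho(J)$, and choose a vertex $v$ with probability $y_v^2$. As in the proof of the Caro--Wei bound, order $N(v)$ uniformly at random and keep each vertex that precedes all its neighbors in $N(v)$. A vertex $u\in N(v)$ is kept with probability at least $1/c(uv)$. Remove kept vertices at random to make this an equality, and let $I$ be the result. Then
\[
 p(u)=\sum_{v\in N(u)}\frac{y_v^2}{c(uv)}\le\frac1h.
\]
By Cauchy--Schwarz,
\[
 p(u)\sum_{v\in N(u)}c(uv)\ge\Bigl(\sum_{v\in N(u)}y_v\Bigr)^2=\rho(J)^2y_u^2.
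\]
Summing over $u$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:tight}
Under the hypotheses of Theorem~\ref{thm:stability}, $H$ has an induced subgraph $J$ with $\rho(J)\le r$ and $\chi_\ell(J)\ge(1-o(1))r$.
\end{lemma}

\begin{proof}
Put $k=\lceil r^{3/4}\rceil$, $h=r^{7/8}$, and $\Phi(J)=2\tri(J)+h\,e(J)$. The hypotheses give $\Phi(H)\le(1/3+o(1))r^3$.

Run a $k$-round on a nonempty graph $J$, driven by the set in Lemma~\ref{lem:turan}. By Lemma~\ref{lem:round}(ii), an edge or triangle $C$ loses a vertex with probability at least
\[
 1-\eu^{-kp(C)}\ge(1-3k/h)\,kp(C).
\]
Summing over edges and triangles, we find an outcome whose surviving graph $J'$ satisfies
\begin{equation}\label{eq:drop}
 \Phi(J)-\Phi(J')\ge(1-3k/h)\,k\rho(J)^2.
\end{equation}

Let $M$ be the largest integer with $M(k+r^{2/3})\le\min\{r,\chi_\ell(H)-1\}$, so that $Mk=(1-o(1))r$. Fix lists of size $\chi_\ell(H)-1$ from which $H$ cannot be colored. By Lemma~\ref{lem:split}, there are $M$ disjoint palettes, each meeting every list in at least $k$ colors. Use them for successive rounds satisfying \eqref{eq:drop}, and let $H=J_0\supseteq J_1\supseteq\dots\supseteq J_M$ be the surviving graphs.

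The graph $J_i$ cannot be colored from the last $M-i$ palettes. So it is nonempty and has a subgraph of minimum degree at least $(M-i)k$. In particular,
\[
 \chi_\ell(J_i)>(M-i)k,\qquad \rho(J_i)\ge(M-i)k.
\]
Let $j$ be the first index with $\rho(J_j)\le r$, or $j=M$ if there is none, and put $\gamma=jk/r\in[0,1]$. Summing \eqref{eq:drop} gives
\[
 \frac13+o(1)\ge\frac k{r^3}\sum_{i<M}\rho(J_i)^2
 \ge\gamma+\frac{(1-\gamma)^3}3-o(1)
 \ge\frac13+\frac{2\gamma^2}3-o(1).
\]
Thus $\gamma=o(1)$, and we may take $J=J_j$.
\end{proof}

\subsection{Finding an almost complete subgraph}

We need a special case of the sparse-neighborhood argument of Molloy and Reed \cite[Chapter~10]{MR}. We include the proof for lists.

\begin{lemma}\label{lem:MR}
Fix $\beta>0$. Suppose that $|J|=O(r)$, that $\Delta(J)\le(1+o(1))r$, and that each neighborhood in $J$ spans at most $(1/2-\beta)r^2$ edges. If $s=(1-o(1))r$ is an integer, then $J$ is $s$-choosable for large $r$.
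\end{lemma}

\begin{proof}
Take lists $L(v)$ of size $s$. Independently assign each vertex a uniformly random color from its list, and then uncolor both ends of every monochromatic edge. Fix $v$ with $d(v)\ge s$. Let $X_v$ count the colors that are kept by at least two neighbors of $v$, or that lie outside $L(v)$ and are kept by at least one neighbor. We claim that $\E X_v=\Omega(r)$.

Suppose first that at least $\beta r/4$ neighbors $u$ have $|L(u)\setminus L(v)|\ge r/3$. There are then $\Omega(r^2)$ pairs $(u,c)$ with $u\in N(v)$ and $c\in L(u)\setminus L(v)$. For each pair, with probability $\Omega(1/r)$ the only vertex of $N(u)\cup N(v)$ assigned $c$ is $u$.

Suppose instead that there are fewer such neighbors. Since $N(v)$ contains at least $(\beta-o(1))r^2$ nonadjacent pairs, $\Omega(r^2)$ nonadjacent pairs $u,u'\in N(v)$ satisfy $|L(u)\cap L(u')|\ge s-2r/3\ge r/4$. For each such pair and each common color $c$, with probability $\Omega(1/r^2)$ the vertices of $N(u)\cup N(u')\cup N(v)$ assigned $c$ are exactly $u$ and $u'$.

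In either case the listed events for a given $c$ are disjoint, and each makes $c$ count in $X_v$. This proves the claim.

Changing one assignment changes $X_v$ by at most $2$, and there are $O(r)$ assignments. By the bounded differences inequality and a union bound, some outcome has $X_v=\Omega(r)$ for all $v$ with $d(v)\ge s$. In that outcome every uncolored vertex has more available colors than uncolored neighbors, so the coloring can be completed greedily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $J$ from Lemma~\ref{lem:tight}, and fix lists of size $s=\chi_\ell(J)-1$ from which it cannot be colored. Replace $J$ by a minimal induced subgraph that cannot be colored from these lists. Then $J$ has minimum degree at least $s$, and every subgraph of $J$ has average degree at most $\rho(J)\le r$. In particular, $(1-o(1))r\le s\le r$.

We show that $|J|=O(r)$. Let $\delta$ be given by Lemma~\ref{lem:small} for $\eps=1/4$. The set $U_0=\{v:\tri_J(v)>\delta r^2\}$ has size at most $3r/\delta$. Starting from $U_0$, repeatedly add a vertex with at least $2r/3$ neighbors in the current set. The final set $U$ satisfies
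\[
 \frac{2r}3(|U|-|U_0|)\le e(J[U])\le\frac r2|U|,
\]
so $|U|\le4|U_0|$. If $U\ne V(J)$, color $J[U]$ by minimality. Every other vertex retains at least $s-2r/3\ge r/4$ colors, and Lemma~\ref{lem:small} extends the coloring to $J$. This is impossible, so $U=V(J)$ and $|J|=O(r)$.

The nonnegative numbers $d_J(v)-s$ now have sum at most $(r-s)|J|=o(r^2)$. Hence all but $o(r)$ vertices have degree at most $(1+o(1))r$. Deleting the exceptions leaves a graph $J'$ with $\Delta(J')\le(1+o(1))r$ and $\chi_\ell(J')\ge(1-o(1))r$. Lemma~\ref{lem:MR} holds for every fixed $\beta$ and along every subsequence, so some neighborhood in $J'$ spans at least $(1/2-o(1))r^2$ edges. This neighborhood is the required set.
\end{proof}

\section{Completion of the proof}\label{sec:assembly}

The separation of the vertices with many neighbors in $Q$ in the next proof follows the near-clique arguments of \cite{Chen,FTZ}.

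\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We may assume that $\eps<4\eu/27$. Define $a\in(0,1)$ by $4\eu a^3/27=4\eu/27-\eps$. If the theorem fails, then there is a sequence of graphs $G$, with $r\to\infty$, that satisfy \eqref{eq:hyp} and $\tri(G)\le(1+o(1))\binom r3$ but have no subgraph of the required kind.

By Theorems~\ref{thm:core} and~\ref{thm:stability}, $G$ has a set $Q$ of $(1+o(1))r$ vertices with $o(r^2)$ nonadjacent pairs. This set spans $(1+o(1))\binom r3$ triangles. Thus only $o(r^3)$ triangles of $G$ are not contained in $Q$.

Put $\gamma=(1-a)/2$, and let $Z$ be the set of vertices outside $Q$ with at least $\gamma r$ neighbors in $Q$. Each vertex of $Z$ forms at least $(\gamma^2/2-o(1))r^2$ triangles with pairs from $Q$. Hence $|Z|=o(r)$.

Let $J=G[Q\cup Z]$ and $F=G-V(J)$. Since $\tri(F)=o(r^3)$, Lemma~\ref{lem:delete} and Theorem~\ref{thm:scattered} give $\chi_\ell(F)\le(a+o(1))r$. Every vertex of $F$ has at most $(\gamma+o(1))r$ neighbors in $J$, and $a+\gamma<1$. So, for lists of size $r-1$ on $G$, every coloring of $J$ extends to $G$. It follows that $\chi_\ell(J)\ge r$, and in particular $r\le|J|\le(1+o(1))r$.

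If $\chi(J)\le r-1$, add edges to $J$ one at a time until its chromatic number is exactly $r-1$. The resulting graph is $(r-1)$-choosable by Theorem~\ref{thm:NRW}, which is impossible. Therefore $\chi(J)\ge r$, contrary to the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1/20$. Let $\delta$ be given by Theorem~\ref{thm:structure}. If $\tri(G)>(1+\delta)\binom r3$, then both bounds hold for large $r$. Otherwise $G$ has an $r$-critical subgraph $J$ on $r+j$ vertices, where $0\le j\le r/20$.

The graph $J$ is the join of the subgraphs $J_i$ induced by the components of its complement. Put $n_i=|J_i|$ and $k_i=\chi(J_i)$. Each $J_i$ is $k_i$-critical, and $j=\sum_i(n_i-k_i)$. If $n_i>1$, then $k_i\ge3$, because the complement of $K_2$ is disconnected. Theorem~\ref{thm:Gallai} then gives $n_i\ge2k_i-1\ge5$, and so
\begin{equation}\label{eq:factor}
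 n_i-k_i\ge\frac{n_i-1}2\ge\frac{2n_i}5\ge2.
\end{equation}

If $j=0$, then $J=K_r$ and $\tri(G)\ge\binom r3$. By \eqref{eq:factor}, $j\ne1$. If $j=2$, then exactly one $J_i$ has more than one vertex, and it has $n_i=5$ and $k_i=3$. In this case $J$ is the join of $K_{r-3}$ with $C_5$, and
\[
 \tri(J)=\binom{r-3}3+5\binom{r-3}2+5(r-3)=\binom r3+r^2-5r+5.
\]

Finally let $j\ge3$. By \eqref{eq:factor}, at most $5j/2$ vertices of $J$ have a nonneighbor. Each has at most $j$ nonneighbors, since $J$ has minimum degree at least $r-1$. Thus $J$ has at most $5j^2/4$ nonadjacent pairs, and for large $r$,
\[
 \tri(J)\ge\binom{r+j}3-\frac54j^2(r+j)
 \ge\binom r3+j\left(\binom r2-\frac{21}{320}r^2\right)
 \ge\binom r3+\frac65r^2.
\]
Both assertions of the theorem follow.
\end{proof}

\end{document}
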